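\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\LSCP}{LSCP}
\DeclareMathOperator{\ITP}{ITP}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rest}{\mathbin{\restriction}}
\newcommand{\cof}{\text{-cofinal}}
\newcommand{\stat}{\text{-stationary}}
\newcommand{\club}{\text{-club}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}
\title{Ladder systems, ineffability and Kurepa trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend the ladder system characterizations of weak compactness and supercompactness, due to Hayut and Magidor, to accessible cardinals, where they characterize the tree property and the ineffable tree property. We answer both of their questions about $\aleph_2$. In each case the threshold is $2^{\aleph_2}$.
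\end{abstract}
\maketitle

\section{Introduction}
Several large cardinal notions split into inaccessibility and a combinatorial remainder that can hold at small cardinals. For weak compactness the remainder is the tree property \cite{Mitchell}. For strong compactness and supercompactness it was found by Jech \cite{Jech} and Magidor \cite{Magidor}, and was brought down to accessible cardinals by Wei\ss\ \cite{Weiss}. The remainder of supercompactness is the ineffable tree property, $\ITP$.

Hayut and Magidor \cite{HM} introduced another principle of this kind, the ladder system catching property, $\LSCP$. They proved that if $\kappa$ is inaccessible and $\mu=\mu^{<\kappa}$, then catching ladder systems on $P_\kappa\mu$ cofinally, catching them on clubs, and compactness with type omission for languages of size $\mu$ are all equivalent. For $\mu=\kappa$ this is weak compactness, and for all $\mu$ together it is supercompactness. At $\aleph_2$ they separated cofinal catching from club catching, and asked two questions \cite[Section 6]{HM}.
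\begin{enumerate}
\item[(Q1)] Can $\LSCP(P_{\omega_2}\lambda,\omega_1\cof)$ hold while $\LSCP(P_{\omega_2}\omega_2,\omega_1\stat)$ fails?
\item[(Q2)] Does $\LSCP(P_{\omega_2}\lambda,\omega_1\club)$ imply $\ITP(\omega_2,\lambda')$ for some $\lambda'<\lambda$?
\end{enumerate}
Hu \cite{Hu} recently analyzed a variant of their forcing in connection with (Q1), and left the question open.

We remove inaccessibility from both characterizations. At every regular uncountable $\kappa$, cofinal catching for all $\mu$ is equivalent to $\ITP$ (Corollary \ref{cor:global}). If $\kappa$ is the successor of an uncountable regular cardinal, then cofinal catching at $\mu=\kappa$ is equivalent to the tree property (Theorem \ref{thm:TP}). At $\aleph_2$, club catching for all $\mu$ is equivalent to a combination of $\ITP$ with diagonal reflection (Theorem \ref{thm:club}).

We also answer both questions. For $\lambda\geq2^{\aleph_2}$, ZFC proves that the answer to (Q1) is negative and the answer to (Q2) is positive (Corollary \ref{cor:questions}). This bound is optimal: in each case the opposite behavior is consistent for all $\lambda<2^{\aleph_2}$ simultaneously, with $2^{\aleph_2}$ arbitrarily large (Theorem \ref{thm:sharp}). For $\lambda=\aleph_2$, both separations are equiconsistent with a weakly compact cardinal (Theorem \ref{thm:equicon}).

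Section \ref{sec:background} contains the background. Sections \ref{sec:ITP} and \ref{sec:TP} treat $\ITP$ and the tree property, and Section \ref{sec:club} treats club catching. The separations are proved in Section \ref{sec:forcing}.

\section{Trees, lists and ladder systems}\label{sec:background}
Nothing in this section is new. Throughout, $\kappa$ is regular and uncountable, and $\lambda,\mu\geq\kappa$ are cardinals. As in \cite{HM}, a club in $P_\rho X$ is a cofinal set closed under increasing unions of length $<\cf\rho$. For regular uncountable $\rho$ we freely use two facts due to Menas \cite{Menas}. Clubs and stationary sets lift from $P_\rho X$ to $P_\rho Y$, for $X\subseteq Y$, along $y\mapsto y\cap X$. Every club in $P_\rho X$ contains all sets in $P_\rho X$ closed under some $F\colon[X]^{<\omega}\to P_\rho X$. Recall also that the ordinals below $\kappa$ form a club in $P_\kappa\kappa$.

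\begin{definition}[Jech, Wei\ss]
A \emph{$P_\kappa\lambda$-tree} is a sequence $\T=\langle\T_x\mid x\in P_\kappa\lambda\rangle$ of nonempty sets $\T_x\subseteq{}^x2$ of size $<\kappa$, such that $\eta\rest y\in\T_y$ whenever $\eta\in\T_x$ and $y\subseteq x$. A \emph{branch} is a function $b\in{}^\lambda2$ with $b\rest x\in\T_x$ for all $x$.

A \emph{list} on $\T$ is an element $d\in\prod_x\T_x$. A function $b\in{}^\lambda2$ is an \emph{ineffable branch} for $d$ if $\{x\mid b\rest x=d_x\}$ is stationary. Such a function is always a branch. $\ITP(\kappa,\lambda)$ says that every list on every $P_\kappa\lambda$-tree has an ineffable branch.
\end{definition}
This is the tree form of the definition, as in \cite{LH}. The principle becomes stronger as $\lambda$ grows. The usual tree property at $\kappa$ holds if and only if every $P_\kappa\kappa$-tree has a branch.

\begin{definition}[Hayut, Magidor]
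A \emph{ladder system} on a $P_\kappa\lambda$-tree $\T$ is a set $L\subseteq\bigcup_x\T_x$ such that:
\begin{enumerate}
\item[(L1)] $L\cap\T_x\neq\emptyset$ for club many $x$.
\item[(L2)] If $\eta\in L\cap\T_x$ and $\cf(|x\cap\kappa|)>\omega$, then $\eta\rest y\in L$ for club many $y\in P_{|x\cap\kappa|}x$.
\end{enumerate}
Let $\rho\leq\kappa$ be regular. A branch $b$ meets $L$ \emph{$\rho$-cofinally} if every $y\in P_\rho\lambda$ is contained in some $z$ with $b\rest z\in L$. For uncountable $\rho$, it meets $L$ \emph{$\rho$-stationarily}, or \emph{on a $\rho$-club}, if $\{y\in P_\rho\lambda\mid b\rest y\in L\}$ is stationary, or contains a club, respectively.

$\LSCP(P_\kappa\lambda,\rho\cof)$ says that every ladder system on every $P_\kappa\lambda$-tree is met $\rho$-cofinally by some branch. The principles $\LSCP(P_\kappa\lambda,\rho\stat)$ and $\LSCP(P_\kappa\lambda,\rho\club)$ are defined in the same way.
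\end{definition}
The weakest of these principles is $\LSCP(P_\kappa\lambda,\omega\cof)$. In the definition of $\omega_1$-cofinal catching at $\omega_2$ one could require $z$ to be countable, as in \cite{Hu}. Our proofs produce countable witnesses, so the results hold under either reading.

For $A\subseteq\omega_2$, let $\mathbb C(A)$ be the set of closed bounded subsets of $A$, ordered by end extension. The next lemma is Silver's splitting argument, which is used in a similar way in \cite[Claim 5.12]{HM}.

\begin{lemma}\label{lem:silver}
Assume $2^{\aleph_0}\geq\aleph_2$, and let $\T$ be a $P_{\omega_2}\lambda$-tree. Let $\mathbb P$ be $\sigma$-closed, or let $\mathbb P=\mathbb C(A)$, where $A$ contains stationarily many ordinals of cofinality $\omega$. If $e\in{}^\lambda2$ lies in an extension by $\mathbb P$ and $e\rest y\in\T_y$ for all $y\in(P_{\omega_1}\lambda)^V$, then $e\in V$.
\end{lemma}
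\begin{proof}
Suppose that $p$ forces $\dot e$ to be a counterexample. Take a countable $M\prec H(\theta)$ containing these objects. In the second case, choose it with $\delta=\sup(M\cap\omega_2)\in A$. Let $\langle D_n\mid n<\omega\rangle$ list the dense open sets in $M$. Choose conditions $p_s\in M\cap D_{|s|}$ below $p$, for $s\in{}^{<\omega}2$, so that $p_{s^\frown0}$ and $p_{s^\frown1}$ extend $p_s$ and decide some $\dot e(\alpha)$ with $\alpha\in M$ differently.

For each $r\in{}^\omega2$, the conditions $p_{r\rest n}$ have a lower bound. In the second case it is $\bigcup_np_{r\rest n}\cup\{\delta\}$. Extend the lower bound to decide which member of $\T_{M\cap\lambda}$ is $\dot e\rest(M\cap\lambda)$. Different $r$ give different members, contradicting $|\T_{M\cap\lambda}|\leq\aleph_1$.
\end{proof}

\section{Ladder systems and ineffability}\label{sec:ITP}
Diagonalizing against all possible branches on a larger index set is an old device. It appears in the work of Magidor \cite{Magidor} and Carr \cite{Carr} at inaccessible cardinals, and in the work of Viale and Wei\ss\ \cite{VW} on guessing models. The point here is that the nodes which succeed in the diagonalization form a ladder system.

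For a $P_\kappa\lambda$-tree $\T$ and $\mu\geq\lambda$, let $\T^\mu$ be the $P_\kappa\mu$-tree whose level $X$ consists of the members of $\T_{X\cap\lambda}$, extended by zeros on $X\setminus\lambda$. Its branches are the branches of $\T$, extended by zeros.

\begin{lemma}\label{lem:diagonal}
Assume $\lambda\leq\mu$ and $\LSCP(P_\kappa\mu,\omega\cof)$. If a $P_\kappa\lambda$-tree $\T$ has at most $\mu$ branches, then every list on $\T$ has an ineffable branch.
\end{lemma}
\begin{proof}
Suppose that the list $d$ has none. Let $\langle b_j\mid j<\mu\rangle$ be a sequence in ${}^\lambda2$ in which every branch of $\T$ occurs. Choose clubs $C_j\subseteq P_\kappa\lambda$ such that $d_x\neq b_j\rest x$ for all $x\in C_j$. For $\eta\in\T^\mu_X$, put
\[\eta\in L\iff\forall j\in X\ \exists\alpha\in X\cap\lambda\quad\eta(\alpha)\neq b_j(\alpha).\]

For club many $X\in P_\kappa\mu$, we have $X\cap\lambda\in C_j$ for all $j\in X$. For such $X$, the extension of $d_{X\cap\lambda}$ by zeros is in $L$. This gives (L1).

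Let $\eta\in L\cap\T^\mu_X$, where $\cf(|X\cap\kappa|)>\omega$. Choose $w\colon X\to X\cap\lambda$ with $\eta(w(j))\neq b_j(w(j))$ for all $j\in X$. The sets $Y\in P_{|X\cap\kappa|}X$ closed under $w$ form a club, and $\eta\rest Y\in L$ for each of them. This gives (L2).

Let $b$ be a branch of $\T^\mu$ meeting $L$ $\omega$-cofinally. Then $b\rest\lambda=b_j$ for some $j$, and there is $X\ni j$ with $b\rest X\in L$. This contradicts the definition of $L$.
\end{proof}

\begin{theorem}\label{thm:ITP}
Let $\kappa$ be regular and uncountable, and let $\lambda\geq\kappa$.
\begin{enumerate}
\item If $\mu\geq2^\lambda$, then $\LSCP(P_\kappa\mu,\omega\cof)$ implies $\ITP(\kappa,\lambda)$.
\item $\ITP(\kappa,\lambda)$ implies $\LSCP(P_\kappa\lambda,\kappa\stat)$.
\item If $\kappa=\nu^+$ with $\nu$ regular and uncountable, then a branch that meets a ladder system $\kappa$-stationarily also meets it $\nu$-stationarily.
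\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Lemma \ref{lem:diagonal}. For (2), given a ladder system $L$, choose a list with $d_x\in L$ whenever $L\cap\T_x\neq\emptyset$. By (L1), an ineffable branch for $d$ meets $L$ $\kappa$-stationarily.

For (3), let $b$ be the branch and let $F\colon[\lambda]^{<\omega}\to P_\nu\lambda$. There is $x\supseteq\nu$, closed under $F$, with $b\rest x\in L$. The sets closed under $F$ form a club in $P_\nu x$. By (L2), one of them, $y$, satisfies $b\rest y\in L$.
\end{proof}

\begin{corollary}\label{cor:global}
For every regular uncountable $\kappa$, the following are equivalent.
\begin{enumerate}
\item $\ITP(\kappa,\mu)$ for all $\mu$.
\item $\LSCP(P_\kappa\mu,\kappa\stat)$ for all $\mu$.
\item $\LSCP(P_\kappa\mu,\kappa\cof)$ for all $\mu$.
\item $\LSCP(P_\kappa\mu,\omega\cof)$ for all $\mu$.
\end{enumerate}
For $\kappa=\omega_2$, one may add the $\omega_1$-stationary and $\omega_1$-cofinal versions.
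\end{corollary}
For inaccessible $\kappa$, clause (1) is supercompactness \cite{Magidor}, so the characterization in \cite[Section 4]{HM} is a special case. Theorem \ref{thm:ITP} also gives the first half of our answer to (Q1) and (Q2).

\begin{corollary}\label{cor:questions}
If $\lambda\geq2^{\aleph_2}$, then $\LSCP(P_{\omega_2}\lambda,\omega_1\cof)$ implies both $\ITP(\omega_2,\omega_2)$ and $\LSCP(P_{\omega_2}\omega_2,\omega_1\stat)$.
\end{corollary}

\section{Type omission and the tree property}\label{sec:TP}
We turn to the case $\mu=\kappa$. The next theorem is a form of type omission for branches: the set $U_i$ consists of the nodes which already omit the $i$-th type. For inaccessible $\kappa$ it follows from Shelah's characterization of weak compactness by functions $f_\alpha\colon\alpha\to\alpha$ \cite{Shelah79}. Our proof is in the spirit of that paper and of Todor\v{c}evi\'c's walks \cite{Todorcevic}. The walks are guided by the nodes of the given tree, which keeps the levels small without any cardinal arithmetic.

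\begin{theorem}\label{thm:omit}
Assume that $\kappa$ has the tree property. Let $T$ be a $\kappa$-tree and let $U_i\subseteq T$ for $i<\kappa$. Suppose that for all $\alpha$ in a club $C\subseteq\kappa$ there is $t_\alpha\in T_\alpha$ which has a strict predecessor in $U_i$ for every $i<\alpha$. Then some cofinal branch of $T$ meets every $U_i$.
\end{theorem}
\begin{proof}
For $\alpha\in C$ and $i<\alpha$, let $f_\alpha(i)<\alpha$ be the least height of a strict predecessor of $t_\alpha$ in $U_i$. For $s\in T_\beta$, let $i(s)$ be the least $i<\beta$ such that $s$ has no strict predecessor in $U_i$, if there is such an $i$.

For $\beta\leq\alpha$ in $C$, define the \emph{walk} from $\alpha$ to $\beta$ as follows. Let $\alpha_0=\alpha$. If $i(t_{\alpha_n}\rest\beta)$ is undefined, stop. If it is defined and equal to $i$, then $\beta\leq f_{\alpha_n}(i)<\alpha_n$, and we let
\[\alpha_{n+1}=\max\bigl(C\cap(f_{\alpha_n}(i)+1)\bigr)\in[\beta,\alpha_n).\]
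The walk stops at some $\alpha_k$. Put $w(\alpha,\beta)=\langle t_{\alpha_n}\rest\beta\mid n\leq k\rangle$.

\begin{claim}
If $\beta'<\beta$ are in $C$ and $w(\alpha,\beta)=w(\bar\alpha,\beta)$, then $w(\alpha,\beta')=w(\bar\alpha,\beta')$.
\end{claim}
\begin{proof}
We use induction on the length of $w(\alpha,\beta)$. Let $s=t_\alpha\rest\beta=t_{\bar\alpha}\rest\beta$ and $s'=s\rest\beta'$. Both $w(\alpha,\beta')$ and $w(\bar\alpha,\beta')$ begin with $s'$. If $i(s')$ is undefined, both end there. So let $i=i(s')$.

If $s$ has a strict predecessor in $U_i$, then $f_\alpha(i)=f_{\bar\alpha}(i)$. The two walks to $\beta'$ then have the same second point, and agree from there on.

Otherwise $i(s)=i$. Then the second points $\alpha_1,\bar\alpha_1$ of the walks to $\beta'$ are also the second points of the walks to $\beta$. Hence $w(\alpha_1,\beta)=w(\bar\alpha_1,\beta)$, and the induction hypothesis applies to this shorter sequence.
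\end{proof}

By the claim, the sets $W_\beta=\{w(\alpha,\beta)\mid\alpha\in C\setminus\beta\}$, for $\beta\in C$, are the levels of a tree in which $w(\alpha,\beta')$ precedes $w(\alpha,\beta)$ for $\beta'<\beta$. Since $W_\beta\subseteq{}^{<\omega}T_\beta$, this is a $\kappa$-tree. Let $\langle w_\beta\mid\beta\in C\rangle$ be a cofinal branch through it, and choose $\alpha^\beta$ with $w_\beta=w(\alpha^\beta,\beta)$. Thus $w_{\beta'}=w(\alpha^\beta,\beta')$ for $\beta'\leq\beta$.

Suppose that no cofinal branch of $T$ meets every $U_i$. We find $\beta_n\in C$, for $n<\omega$, such that:
\begin{itemize}
\item[$(*)_n$] for $\beta_n\leq\beta'\leq\beta$ in $C$, the walks from $\alpha^\beta$ to $\beta$ and to $\beta'$ have at least $n+1$ points, and their first $n+1$ points agree.
\end{itemize}
Let $\beta_0=\min C$. Given $(*)_n$, the nodes $w_\beta(n)$, for $\beta\geq\beta_n$, generate a cofinal branch $B$ of $T$. Let $i$ be least such that $B$ misses $U_i$. Choose $\beta_{n+1}\in C$ above $\beta_n$ and $i$, so that $B$ meets each $U_{i'}$ with $i'<i$ below level $\beta_{n+1}$. Then $i(w_\beta(n))=i$ for all $\beta\geq\beta_{n+1}$. So both walks continue, with the same next step, and $(*)_{n+1}$ holds.

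For $\beta\in C$ above all the $\beta_n$, the walk from $\alpha^\beta$ to $\beta$ is infinite, a contradiction.
\end{proof}

We use a theorem of Shelah \cite[Lemma 4.4]{Shelah91}. Let $\nu$ be regular and uncountable. The limit ordinals $\alpha<\nu^+$ of cofinality $<\nu$ can be divided into $\nu$ classes, and assigned clubs $c_\alpha\subseteq\alpha$ of order type $<\nu$, so that $c_\alpha\cap\delta=c_{\alpha'}\cap\delta$ whenever $\alpha,\alpha'$ are in the same class and $\delta$ is a limit point of both clubs. For $\nu=\omega_1$, any choice of cofinal $\omega$-sequences works.

\begin{theorem}\label{thm:TP}
Let $\kappa=\nu^+$, where $\nu$ is regular and uncountable. The following are equivalent.
\begin{enumerate}
\item $\kappa$ has the tree property.
\item $\LSCP(P_\kappa\kappa,\nu\cof)$.
\item $\LSCP(P_\kappa\kappa,\omega\cof)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (3). The set of all nodes of a tree is a ladder system, so (3) implies (1).

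Assume (1), and let $L$ be a ladder system on a $P_\kappa\kappa$-tree $\T$. Fix a cofinal family $\{y_i\mid i<\kappa\}$ in $P_\nu\kappa$. For instance, enumerate each ordinal in $[\nu,\kappa)$ in order type $\nu$ and take all proper initial segments. Let $C$ be a club of limit ordinals $\alpha>\nu$ such that $L\cap\T_\alpha\neq\emptyset$ and $y_i\subseteq\alpha$ for all $i<\alpha$.

Let $T^0=\bigcup_{\beta<\kappa}\T_\beta$, ordered by inclusion. Let $T^1$ consist of the pairs $(\beta,c_\alpha\cap\beta)$ with $\beta\leq\alpha$, where $(\beta',a\cap\beta')$ precedes $(\beta,a)$ for $\beta'<\beta$. For $\beta<\alpha$, the set $c_\alpha\cap\beta$ is finite, or is the union of a finite set and $c_\alpha\cap\delta$ for a limit point $\delta\leq\beta$ of $c_\alpha$. The latter set is determined by $\delta$ and the class of $\alpha$. So the levels of $T^1$ have size at most $\nu$, and the disjoint union $T$ of $T^0$ and $T^1$ is a $\kappa$-tree. Let $U_i$ consist of:
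\begin{itemize}
\item the nodes $s\in T^0$ such that $s\rest z\in L$ for some $z\in P_\nu(\dom s)$ with $y_i\subseteq z$;
\item the nodes $(\beta,a)\in T^1$ with $a\not\subseteq i$.
\end{itemize}

Let $\alpha\in C$. If $\cf\alpha<\nu$, put $t_\alpha=(\alpha,c_\alpha)$. If $\cf\alpha=\nu$, pick $t_\alpha\in L\cap\T_\alpha$. In both cases $t_\alpha$ has a strict predecessor in $U_i$ for each $i<\alpha$. In the second case this follows from (L2), since every member of $P_\nu\alpha$ is bounded in $\alpha$.

By Theorem \ref{thm:omit}, some cofinal branch meets every $U_i$. It cannot lie in $T^1$, as it would give an unbounded subset of $\kappa$ of order type at most $\nu$. So it lies in $T^0$, and its union is a branch of $\T$ meeting $L$ $\nu$-cofinally.
\end{proof}

The next consequence explains why Kurepa trees will be needed in Section \ref{sec:forcing}.

\begin{corollary}
If $\kappa$ has the tree property and no $\kappa$-tree has more than $\kappa$ cofinal branches, then $\ITP(\kappa,\kappa)$ holds.
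\end{corollary}
\begin{proof}
Suppose that a list $d$ on a $P_\kappa\kappa$-tree $\T$ has no ineffable branch. Let $\langle b_i\mid i<\kappa\rangle$ list the branches of $\T$. For club many limit $\alpha$, we have $d_\alpha\neq b_i\rest\alpha$ for all $i<\alpha$. Apply Theorem \ref{thm:omit} to $\bigcup_{\beta<\kappa}\T_\beta$, with $U_i=\{s\mid s\not\subseteq b_i\}$. We obtain a branch different from every $b_i$, a contradiction.
\end{proof}

\section{Clubs and diagonal reflection}\label{sec:club}
From now on we work at $\omega_2$. A set $S\subseteq P_{\omega_1}\lambda$ \emph{reflects at} $x\in P_{\omega_2}\lambda$ if $\omega_1\subseteq x$ and $S\cap P_{\omega_1}x$ is stationary in $P_{\omega_1}x$. What club catching adds to $\ITP$ is a form of Cox's diagonal reflection \cite{CoxDRP}.

\begin{theorem}\label{thm:club}
The following are equivalent.
\begin{enumerate}
\item $\LSCP(P_{\omega_2}\lambda,\omega_1\club)$ for all $\lambda$.
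\item For all $\lambda$, every list $d$ on a $P_{\omega_2}\lambda$-tree and every sequence $\langle S_i\mid i<\lambda\rangle$ of stationary subsets of $P_{\omega_1}\lambda$, there is a branch $b$ such that, for stationarily many $x$, $d_x=b\rest x$ and each $S_i$ with $i\in x$ reflects at $x$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(2)\implies(1)$. Let $L$ be a ladder system on a $P_{\omega_2}\lambda$-tree $\T$ which no branch meets on an $\omega_1$-club. Put $\mu=2^\lambda$. By (2), $\T$ has a branch. List the branches as $\langle b_j\mid j<\mu\rangle$, allowing repetitions. The sets
\[S_j=\{Y\in P_{\omega_1}\mu\mid b_j\rest(Y\cap\lambda)\notin L\}\]
are stationary. Choose a list $d$ on $\T^\mu$ with $d_X\rest(X\cap\lambda)\in L$ whenever possible. By (2) and (L1), there are $j$ and $X\ni j$ such that $b_j\rest(X\cap\lambda)\in L$ and $S_j$ reflects at $X$. This contradicts (L2).

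$(1)\implies(2)$. Suppose that (2) fails for $\T$, $d$ and $\langle S_i\mid i<\lambda\rangle$. Put $\mu=2^\lambda$, and list ${}^\lambda2$ as $\langle b_j\mid j<\mu\rangle$. For each $j$ there is a club $C_j$ of sets $x$ such that either $d_x\neq b_j\rest x$, or some $S_i$ with $i\in x$ does not reflect at $x$.

Enlarge $\T^\mu$ by allowing a node to take the value $1$ at a single ordinal of the form $\lambda+i$, with $i<\lambda$. Say that such a node is \emph{flagged by $i$}. The result is still a $P_{\omega_2}\mu$-tree. Put a node $\eta$ of level $X$ in $L$ in each of the following cases:
\begin{itemize}
\item $\eta$ is not flagged, and differs on $X\cap\lambda$ from every $b_j$ with $j\in X$;
\item $\eta$ is flagged by $i$, $X$ is countable, and $X\cap\lambda\notin S_i$;
\item $\eta$ is flagged by $i$, $\omega_1\subseteq X$, and $S_i$ does not reflect at $X\cap\lambda$.
\end{itemize}
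Condition (L2) holds in the first case as in Lemma \ref{lem:diagonal}. It is vacuous in the second case. In the third case, club many restrictions of $\eta$ fall under the second case.

For (L1), take $X\supseteq\omega_1$ such that $x=X\cap\lambda$ lies in $C_j$ for all $j\in X$, and $\lambda+i\in X$ for all $i\in x$. There are club many such $X$. If $d_x$ extended by zeros does not fall under the first case, then some $S_i$ with $i\in x$ does not reflect at $x$. Flagging this node by $i$ then gives a node in the third case.

By (1), some branch $b$ meets $L$ on an $\omega_1$-club. If $b$ is not flagged, take $j$ with $b\rest\lambda=b_j$. Then $b\rest Y\notin L$ whenever $j\in Y$, a contradiction. If $b$ is flagged by $i$, then $Y\cap\lambda\notin S_i$ for club many countable $Y$, contradicting the stationarity of $S_i$.
\end{proof}

\begin{remark}\label{rem:MM}
Martin's Maximum does not imply $\LSCP(P_{\omega_2}\omega_2,\omega_1\club)$.
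\end{remark}
\begin{proof}
Cox and Sakai \cite{CoxSakai} showed that Martin's Maximum is consistent with the existence of stationary sets $S_i\subseteq P_{\omega_1}\omega_2$, for $i<\omega_2$, such that for club many $\delta<\omega_2$ some $S_i$ with $i<\delta$ does not reflect at $\delta$. Consider the tree of functions that take the value $1$ at most once, and regard the value $1$ at $i$ as the flag $i$. The second and third cases above define a ladder system on this tree which no branch meets on an $\omega_1$-club.
\end{proof}
Since $\PFA$ implies $\ITP(\omega_2,\lambda)$ for all $\lambda$ \cite{VW}, this gives another proof of the separation in \cite[Theorem 5.2]{HM}.

We now prepare the ground models for Section \ref{sec:forcing}. The axiom $\PFA^{+\omega_1}$ is $\PFA$ with the added requirement that $\omega_1$ many given names for stationary subsets of $\omega_1$ be interpreted as stationary sets. It is consistent relative to a supercompact cardinal \cite{FMS}, and it implies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$. We quote two further facts about it.

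First, it is preserved by $\omega_2$-directed closed forcing. This is Larson's argument \cite{Larson}, and is a case of \cite[Theorem 20]{Cox}. Second, by \cite[Theorem 13]{Cox}, it implies that for each regular $\theta\geq\omega_2$ there are stationarily many $W\prec H((2^\theta)^+)$, with $|W|=\aleph_1$ and $\omega_1\subseteq W$, such that:
\begin{enumerate}
\item[(i)] $W\cap H(\theta)$ is a guessing model. In particular, if $\lambda\in W\cap\theta$ and $\eta\colon W\cap\lambda\to2$ satisfies $\eta\rest y\in W$ for all $y\in W\cap P_{\omega_1}\lambda$, then $\eta$ extends to some $b\in W\cap{}^\lambda2$.
\item[(ii)] Every stationary $S\subseteq P_{\omega_1}H(\theta)$ in $W$ has stationary intersection with $P_{\omega_1}(W\cap H(\theta))$.
\end{enumerate}

\begin{lemma}\label{lem:PFA}
Under $\PFA^{+\omega_1}$, every $\omega_2$-directed closed forcing forces $\LSCP(P_{\omega_2}\lambda,\omega_1\club)$ for all $\lambda$.
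\end{lemma}
\begin{proof}
By preservation, it is enough to derive the principle from the axiom. Let $L$ be a ladder system on $\T$. For large $\theta$, take $W$ as above with $\T,L,\lambda,\theta\in W$ and with some $\eta\in L\cap\T_{W\cap\lambda}$.

If $x\in W\cap P_{\omega_2}\lambda$, then $x\subseteq W$ and $\T_x\subseteq W$, so $\eta\rest x\in\T_x\cap W$. By (i), $\eta$ extends to some $b\in W$, and by elementarity $b$ is a branch. Suppose that $\{y\in P_{\omega_1}\lambda\mid b\rest y\notin L\}$ is stationary. Applying (ii) to its lift, we see that it reflects at $W\cap\lambda$. This contradicts (L2) for $\eta$.
\end{proof}

For $\lambda=\omega_2$ a weakly compact cardinal is enough. The proof combines a lottery iteration \cite{Hamkins} with Baumgartner's method of sealing a tree \cite[Section 7]{Baumgartner}.

\begin{lemma}\label{lem:wc}
If $\kappa$ is weakly compact, then there is a generic extension in which $2^{\aleph_0}=2^{\aleph_1}=\aleph_2=\kappa$ and every $\omega_2$-directed closed forcing of size at most $\aleph_2$ forces $\LSCP(P_{\omega_2}\omega_2,\omega_1\club)$.
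\end{lemma}
\begin{proof}
Let $\mathbb P$ be the countable support iteration of length $\kappa$ which uses, at stage $\alpha$, the lottery sum of all proper posets of rank below the least inaccessible of $V$ above $\alpha$. It is proper and $\kappa$-c.c., and has size $\kappa$. Let $G$ be generic. By density, Cohen forcing and the collapses to $\omega_1$ are chosen unboundedly often. So $2^{\aleph_0}=2^{\aleph_1}=\aleph_2=\kappa$ in $V[G]$.

Let $\mathbb R\in V[G]$ be an $\omega_2$-directed closed order on a subset of $\kappa$, and let $g$ be generic for it. In $V[G][g]$, let $L$ be a ladder system on a $P_{\omega_2}\omega_2$-tree $\T$, and let $C\subseteq\kappa$ be a club of ordinals whose levels meet $L$. These objects and $\mathbb R$ have names in $H(\kappa^+)^V$. In $V$, let $M$ be the transitive collapse of an elementary submodel of a large $H(\theta)$ which has size $\kappa$, is closed under $<\kappa$-sequences, includes $V_\kappa$, and contains $\mathbb P$ and these names. By weak compactness \cite{Hauser}, there is an elementary $j\colon M\to N$ with critical point $\kappa$, where $N$ is transitive, is closed under $<\kappa$-sequences, and contains $M$. The models $M[G][g]$, $N[G][g]$ and $V[G][g]$ have the same $H(\kappa)$.

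\begin{claim}
In $N[G][g]$ there is a proper forcing $\mathbb S$, of rank below the next inaccessible above $\kappa$, with the following property. In any $\omega_1$-preserving extension of its generic extension, every cofinal branch of $T=\bigcup_{\beta<\kappa}\T_\beta$ belongs to $N[G][g]$.
\end{claim}
\begin{proof}
First force with $\Col(\omega_1,2^\kappa)$. Let $U$ be the restriction of $T$ to a cofinal set of levels of order type $\omega_1$. By Lemma \ref{lem:silver}, all cofinal branches of $U$ come from $N[G][g]$, so there are at most $\aleph_1$ of them. List them without repetitions as $B_\xi$, in order type at most $\omega_1$. Pick $s_\xi\in B_\xi\setminus\bigcup_{\zeta<\xi}B_\zeta$, and let
\[U'=U\setminus\bigcup_\xi\{u\in B_\xi\mid u>s_\xi\}.\]
Then $U'$ contains every $s_\xi$ and has no uncountable chain. By \cite{BMR}, a c.c.c.\ forcing makes $U'$ a countable union of antichains. This is the second step of $\mathbb S$.

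In a further $\omega_1$-preserving extension, a cofinal branch $B$ of $U$ has countable intersection with $U'$. So it contains only countably many $s_\xi$. Each node of $B\setminus U'$ lies in some $B_\xi$ with $s_\xi\in B$. Hence $B$ has uncountable intersection with some $B_\xi$, and is equal to it.
\end{proof}

The forcing $\mathbb R*\dot{\mathbb S}$ is a summand at stage $\kappa$ of $j(\mathbb P)$. Forcing over $V[G][g]$, we obtain an $N$-generic $G^*\subseteq j(\mathbb P)$ which begins with $G$, $g$ and a generic for $\mathbb S$. Lift $j$ to $M[G]$. In $N[G^*]$, the set $j[g]=g$ is directed and has size $\aleph_1$, so it has a lower bound in $j(\mathbb R)$. Forcing below that bound, lift again to $j\colon M[G][g]\to N^*$. The model $N^*$ is an extension of $N[G][g]$ by a proper forcing.

Since $\kappa\in j(C)$, there is $b\in j(L)$ with domain $\kappa$. The embedding fixes $H(\kappa)^{V[G][g]}$ pointwise, so $b$ determines a cofinal branch of $T$. By the claim, $b\in N[G][g]$. In that model, let $S=\{y\in P_{\omega_1}\kappa\mid b\rest y\notin L\}$. For $y\in S$ we have $b\rest y=j(b\rest y)\notin j(L)$. By (L2) for $j(L)$, the set $S$ is nonstationary in $N^*$. By properness it is nonstationary in $N[G][g]$, and hence in $V[G][g]$. Thus $b$ meets $L$ on an $\omega_1$-club.
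\end{proof}

\section{Below \texorpdfstring{$2^{\aleph_2}$}{the power of aleph2}}\label{sec:forcing}
We now show that the bound in Corollary \ref{cor:questions} cannot be lowered.

\begin{theorem}\label{thm:sharp}
Assume $\PFA^{+\omega_1}$, and let $\mu=\mu^{\aleph_1}\geq\aleph_2$. Each of the following holds in some cardinal preserving extension.
\begin{enumerate}
\item $\LSCP(P_{\omega_2}\lambda,\omega_1\club)$ holds for all $\lambda\leq\mu$, and $\ITP(\omega_2,\omega_2)$ fails.
\item $\LSCP(P_{\omega_2}\lambda,\omega_1\cof)$, and even $\LSCP(P_{\omega_2}\lambda,\omega_2\cof)$, holds for all $\lambda\leq\mu$, and $\LSCP(P_{\omega_2}\omega_2,\omega_1\stat)$ fails.
\end{enumerate}
In both extensions, $\LSCP(P_{\omega_2}\lambda,\omega\cof)$ fails for all $\lambda>\mu$. If $\mu^{\aleph_2}\leq\mu^+$ in the ground model, for instance if $\mu=2^\theta$ with $\theta\geq\aleph_2$, then both extensions satisfy $2^{\aleph_2}=\mu^+$.
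\end{theorem}

\begin{theorem}\label{thm:equicon}
Each of the following is equiconsistent with a weakly compact cardinal.
\begin{enumerate}
\item $\LSCP(P_{\omega_2}\omega_2,\omega_1\club)$ holds and $\ITP(\omega_2,\omega_2)$ fails.
\item $\LSCP(P_{\omega_2}\omega_2,\omega_1\cof)$ holds and $\LSCP(P_{\omega_2}\omega_2,\omega_1\stat)$ fails.
\end{enumerate}
\end{theorem}

We first describe the counterexample. Let $T\subseteq{}^{<\omega_2}2$ be an $\omega_2$-tree closed under initial segments, and let $\ell_\beta\in T_\beta$ for $\beta<\omega_2$. Call $\ell$ \emph{coherent} if, for every $\beta$ of cofinality $\omega_1$, the set $\{\xi<\beta\mid\ell_\xi\subseteq\ell_\beta\}$ contains a club in $\beta$. For $f\in{}^{\omega_2}2$, let
\[A_f=\{\beta<\omega_2\mid\ell_\beta\subseteq f\}.\]

\begin{lemma}\label{lem:code}
Suppose that $A_f$ is nonstationary for every cofinal branch $f$ of $T$. Then there is a $P_{\omega_2}\omega_2$-tree, with the same branches as $T$, that carries a list with no ineffable branch. If $\ell$ is also coherent, then $\LSCP(P_{\omega_2}\omega_2,\omega_1\stat)$ fails.
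\end{lemma}
\begin{proof}
For the first statement, let $\T_x=\{s\rest x\mid s\in T,\ x\subseteq\dom s\}$, and take any list with $d_\beta=\ell_\beta$ for $\beta<\omega_2$.

For the second, we use $T$ itself as the index set, and identify subsets of a set $x$ with their characteristic functions on $x$. A bijection between $T$ and $\omega_2$ transfers the construction to $P_{\omega_2}\omega_2$, where (L2) applies exactly to the uncountable levels.

Let $s^\downarrow$ be the set of proper initial segments of $s$. For $x\in P_{\omega_2}T$, put
\[h(x)=\sup\{\dom s+1\mid s\in x\},\qquad\mathcal U_x=\{x\cap s^\downarrow\mid s\in T\}.\]
Only nodes $s$ of length at most $h(x)$ are needed here. So $|\mathcal U_x|\leq\aleph_1$, and $\mathcal U$ is a $P_{\omega_2}T$-tree. Call $x$ \emph{good} if $\beta=h(x)$ is a limit ordinal and the lengths of the members of $x\cap\ell_\beta^\downarrow$ are unbounded in $\beta$. Let $L$ consist of the nodes $x\cap\ell_{h(x)}^\downarrow\in\mathcal U_x$, for good $x$.

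The sets $T\cap{}^{<\beta}2$, for limit $\beta$, are good and form a club. This gives (L1). For (L2), let $x$ be good and uncountable, and put $\beta=h(x)$ and $a=x\cap\ell_\beta^\downarrow$. If $\cf\beta=\omega$, fix a countable cofinal subset of $a$. Every countable $y\subseteq x$ which includes it is good, with $h(y)=\beta$. If $\cf\beta=\omega_1$, then by coherence there are club many countable $y\subseteq x$ such that $\ell_{h(y)}\subseteq\ell_\beta$ and each member of $y$ is shorter than some member of $y\cap a$. These $y$ are good. In both cases, the node of $L$ at level $y$ is $y\cap a$, as required.

A branch of $\mathcal U$ is a chain $B\subseteq T$ closed under initial segments. If the node $B\cap y$ of level $y$ is in $L$, then $\ell_{h(y)}^\downarrow\subseteq B$. If $B$ is bounded, this bounds $h(y)$. Otherwise $f=\bigcup B$ is a cofinal branch of $T$, and $h(y)\in A_f$. In either case there is a club $D\subseteq\omega_2$ such that $h(y)\notin D$ for all such $y$. Since $\{y\in P_{\omega_1}T\mid h(y)\in D\}$ is a club, $B$ does not meet $L$ $\omega_1$-stationarily.
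\end{proof}

Our forcing is a variant of the usual forcing for a Kurepa tree. It adds $T$, $\ell$ and $\mu^+$ many branches $f_i$, each with a club disjoint from $A_{f_i}$. As in \cite{Kunen} and \cite[Section 5]{HM}, a further forcing turns it into a closed forcing. The main point is that a ladder system on $P_{\omega_2}\mu$ depends on only $\mu$ of the branches. Any other branch, once we discard its club, can serve as the generic branch of this further forcing. A related phenomenon at inaccessible cardinals is that the least weakly compact cardinal can be nearly $\theta$-supercompact \cite{CGHS}.

Until the end of the section, assume that $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ and $\mu=\mu^{\aleph_1}\geq\aleph_2$, and put $\chi=\mu^+$. The forcing has a \emph{plain} version and a \emph{coherent} version. Unless we say otherwise, the arguments apply to both.

\begin{definition}
Let $I\subseteq\chi$ with $|I|\geq\aleph_2$. A condition in $\mathbb K_I$ is a tuple $p=\langle t,\ell,\langle b_i,c_i\mid i\in a\rangle\rangle$ such that, for some $\gamma<\omega_2$, called its \emph{height}:
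\begin{enumerate}
\item $t\subseteq{}^{\leq\gamma}2$ is closed under initial segments, $|t|\leq\aleph_1$, and every node extends to a node in the top level $t_\gamma$.
\item $\ell=\langle\ell_\beta\mid\beta\leq\gamma\rangle$ and $\ell_\beta\in t_\beta$. In the coherent version, $\ell$ is coherent at every $\beta\leq\gamma$ of cofinality $\omega_1$.
\item $a\subseteq I$ and $|a|\leq\aleph_1$.
\item For $i\in a$, $b_i\in t_\gamma$, and $c_i$ is a closed, possibly empty, subset of $\gamma+1$ such that $\ell_\beta\not\subseteq b_i$ for all $\beta\in c_i$.
\end{enumerate}
Let $q\leq p$ if $t^q\cap{}^{\leq\gamma^p}2=t^p$, $\ell^q\supseteq\ell^p$, $a^q\supseteq a^p$, and, for all $i\in a^p$, $b_i^q\supseteq b_i^p$ and $c_i^q\cap(\gamma^p+1)=c_i^p$.

Let $\mathbb Q_I$ consist of the pairs $(p,u)$, where $p\in\mathbb K_I$ and $u$ is a top node of $p$. Let $(q,v)\leq(p,u)$ if $q\leq p$ and $v\supseteq u$. Call $(p,u)$ \emph{tight} if $t_\gamma\setminus\{u\}=\{b_i\mid i\in a\}$.

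Let $\mathbb R_I$ consist of the triples $(p,u,c)$, where $(p,u)$ is tight, $c$ is a closed set of ordinals with $\max c=\gamma^p$, and $\ell_\beta\subseteq u$ for all $\beta\in c$. Order it as $\mathbb Q_I$ on the first two coordinates, and by end extension on the third.
\end{definition}

We will repeatedly use the following \emph{one step extension}. Let $(p,u)\in\mathbb Q_I$ have height $\gamma$, and let $c\subseteq\gamma+1$ be closed, possibly empty, with $\ell_\beta\subseteq u$ for all $\beta\in c$. Add the level $\{s^\frown0\mid s\in t_\gamma\}\cup\{u^\frown1\}$. Put $u'=\ell_{\gamma+1}=u^\frown1$. For $i\in a$, put $b_i'=b_i^\frown0$ and $c_i'=c_i\cup\{\gamma+1\}$. Finally, add new indices from $I$, with empty $c_i'$, so that every $s^\frown0$ in the new level is some $b_i'$. We obtain $(p',u')\leq(p,u)$ with
\[(p',u',c\cup\{\gamma+1\})\in\mathbb R_I.\]

\begin{claim}\label{claim:closed}
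$\mathbb R_I$ is $\omega_2$-directed closed. In the plain version, the tight conditions form an $\omega_2$-directed closed dense subset of $\mathbb Q_I$.
\end{claim}
\begin{proof}
Let $D\subseteq\mathbb R_I$ be directed, of size at most $\aleph_1$, and let $\gamma$ be the supremum of the heights in $D$. Suppose first that $\gamma$ is attained. The conditions of height $\gamma$ in $D$ have the same $t,\ell,u,c$, and agree on common indices. Taking the union of their index sets gives a lower bound for $D$.

Otherwise, take unions in each coordinate. By directedness, $u$ and all the $b_i$ then have length $\gamma$. Add the top level $\{u\}\cup\{b_i\mid i\in a\}$, put $\ell_\gamma=u$, and add $\gamma$ to $c$ and to each $c_i$. By tightness, every old node extends to the new level, and $u\neq b_i$ for all $i$. The club $c\cap\gamma$ witnesses coherence at $\gamma$. So this is a condition in $\mathbb R_I$ below $D$.

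The set $c$ was needed only for coherence, so the same proof works for tight conditions in the plain version. They are dense by the one step extension.
\end{proof}

By a \emph{projection} we mean an order preserving map $\pi$ with dense range such that, whenever $q\leq\pi(r)$, there is $r'\leq r$ with $\pi(r')\leq q$. Write $p\rest I$ for the condition obtained from $p$ by discarding the indices outside $I$.

\begin{claim}\label{claim:proj}
The maps $\mathbb R_I\to\mathbb Q_I\to\mathbb K_I$ which forget the last coordinate are projections. For $k\in\chi\setminus I$, the map $p\mapsto(p\rest I,b_k^p)$ is a projection from the dense set $\{p\in\mathbb K_\chi\mid k\in a^p\}$ to $\mathbb Q_I$.
\end{claim}
\begin{proof}
For the first map, given $(p,u,c)$ and $(q,v)\leq(p,u)$, apply the one step extension to $(q,v)$ and $c$. For the second, extend $u$ to a top node of the stronger condition.

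For the third, let $(q,v)\leq(p\rest I,b_k^p)$. Add to $q$ the indices in $a^p\setminus I$, keeping their sets $c_i^p$. Put $b_k=v$, and extend each of the other $b_i^p$ to any top node of $q$. This condition extends $p$ and is mapped to $(q,v)$. The three maps clearly have dense range.
\end{proof}

It follows that $\mathbb K_I$ and $\mathbb Q_I$ add no sequences of ordinals of length $\omega_1$. Also, $\mathbb K_\chi$ is $\aleph_3$-c.c. Indeed, since $2^{\aleph_1}=\aleph_2$, the $\Delta$-system lemma gives, among any $\aleph_3$ conditions, two that have the same $t,\ell$ and agree on their common indices. Such conditions are compatible. So $\mathbb K_\chi$ preserves all cardinals and cofinalities.

By the one step extension and Claims \ref{claim:closed} and \ref{claim:proj}, conditions of arbitrarily large height are dense. A generic $G\subseteq\mathbb K_\chi$ therefore gives an $\omega_2$-tree $T$, a sequence $\ell$, and cofinal branches $f_i=\bigcup_{p\in G}b_i^p$ for $i<\chi$. By the one step extension, $\bigcup_{p\in G}c_i^p$ is unbounded, so it is a club disjoint from $A_{f_i}$.

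\begin{claim}\label{claim:branches}
In $V[G]$, every cofinal branch of $T$ is one of the $f_i$.
\end{claim}
\begin{proof}
Suppose that $p$ forces $\dot f$ to be another cofinal branch. Let $s$ be a top node of $p$. Extend $p$ to a condition $q$ which contains both $s^\frown0$ and $s^\frown1$ and forces $\dot f(\gamma^p)=\epsilon$ for some $\epsilon<2$. Take a top node $v$ of $q$ extending $s^\frown(1-\epsilon)$, and take $r_0\in\mathbb R_\chi$ projecting below $(q,v)$.

Regard $\dot f$ as an $\mathbb R_\chi$-name. By closure, and since $\omega_2$ remains regular, we can choose a decreasing sequence $\langle r_n\mid n<\omega\rangle$ and binary sequences $s_n$ such that:
\begin{itemize}
\item $\gamma^{r_n}<\dom s_n\leq\gamma^{r_{n+1}}$ and $r_{n+1}\Vdash s_n\subseteq\dot f$;
\item $s_n\not\subseteq b_i^{r_{n+1}}$ for all $i\in a^{r_n}$.
\end{itemize}
Let $r$ be the lower bound constructed in Claim \ref{claim:closed}. It forces that $s^*=\bigcup_ns_n$ is an initial segment of $\dot f$. Since $s^*$ has length $\gamma^r$, it must be a top node of $r$. But $s^*$ differs from every $b_i^r$, and it differs from $u^r$ at $\gamma^p$. This contradicts tightness.
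\end{proof}

\begin{claim}\label{claim:quotient}
Let $H\subseteq\mathbb Q_I$ be generic, and let $f$ be the union of the nodes $u$ occurring in $H$. If $c$ is $\mathbb C(A_f)$-generic over $V[H]$, then $V[H][c]$ is an extension of $V$ by $\mathbb R_I$. Moreover, if $\T\in V[H]$ is a $P_{\omega_2}\lambda$-tree, then all its branches in $V[H][c]$ belong to $V[H]$.
\end{claim}
\begin{proof}
The forcing $\mathbb Q_I$ adds no bounded subsets of $\omega_2$. So any condition in $\mathbb Q_I*\dot{\mathbb C}(A_{\dot f})$ can be extended to one of the form $((p,u),\check c_0)$, with $c_0\subseteq\gamma^p+1$. The one step extension now shows that $\mathbb R_I$ embeds densely in this iteration.

In particular, $\mathbb C(A_f)$ adds a club subset of $A_f$ and preserves the regularity of $\omega_1$ and $\omega_2$. Hence, in $V[H]$, the set $A_f$ contains stationarily many ordinals of cofinality $\omega$. Since $2^{\aleph_0}=\aleph_2$ in $V[H]$, Lemma \ref{lem:silver} applies.
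\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $G\subseteq\mathbb K_\chi$ be generic, using the plain version for (1) and the coherent version for (2). By Claim \ref{claim:branches}, $A_f$ is nonstationary for every cofinal branch $f$ of $T$. Lemma \ref{lem:code} gives the failures stated in (1) and (2).

Let $\lambda\leq\mu$. In $V[G]$, let $L$ be a ladder system on a $P_{\omega_2}\lambda$-tree $\T$, and let $C$ be a club witnessing (L1). These objects are coded by subsets of a ground model set of size $\lambda^{\aleph_1}\leq\mu$. By the chain condition, they have names that involve at most $\mu$ conditions. So all these conditions lie in $\mathbb K_I$ for some $I\subseteq\chi$ of size $\mu$.

Fix $k\in\chi\setminus I$, and let $H\subseteq\mathbb Q_I$ be the generic filter induced by $G$ through Claim \ref{claim:proj}. A condition $p\in\mathbb K_I$ is in $G$ exactly when $q\leq p$ for some $(q,v)\in H$. Hence
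\[\T,L,C\in V[H]\subseteq V[G].\]
Let $c$ be generic over $V[H]$ as in Claim \ref{claim:quotient}. The models $V[G]$, $V[H]$ and $V[H][c]$ all have the same $\omega_1$-sequences of ordinals as $V$. Each instance of (L2) is witnessed by a function $F\colon[x]^{<\omega}\to P_{\omega_1}x$, which is coded by such a sequence. So $\T$ is a $P_{\omega_2}\lambda$-tree and $L$ is a ladder system in all three models.

In the plain version, $V[H]$ is an extension of $V$ by an $\omega_2$-directed closed forcing. By Lemma \ref{lem:PFA}, it contains a branch that meets $L$ on an $\omega_1$-club. The same branch and club work in $V[G]$.

In the coherent version, $V[H][c]$ is such an extension. By Lemma \ref{lem:PFA}, it contains a branch $e$ that meets $L$ on an $\omega_1$-club. By Claim \ref{claim:quotient}, $e\in V[H]\subseteq V[G]$. The set $\{y\in P_{\omega_1}\lambda\mid e\rest y\in L\}$ is the same in all three models, so it is cofinal in $V[G]$. By Lemma \ref{lem:PFA} and Corollary \ref{cor:global}, $V[H][c]$ also contains a branch meeting $L$ $\omega_2$-cofinally. That branch lies in $V[H]$ for the same reason, and it meets $L$ $\omega_2$-cofinally in $V[G]$.

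Finally, Lemma \ref{lem:code} and Claim \ref{claim:branches} give, in both extensions, a $P_{\omega_2}\omega_2$-tree with at most $\mu^+$ branches and a list on it with no ineffable branch. By Lemma \ref{lem:diagonal}, $\LSCP(P_{\omega_2}\lambda,\omega\cof)$ fails for every $\lambda>\mu$. Since it holds for $\lambda=\mu$, the same lemma shows that this tree has more than $\mu$ branches. So $2^{\aleph_2}\geq\mu^+$. The forcing has size $\mu^+$ and is $\aleph_3$-c.c., so counting names bounds $2^{\aleph_2}$ by the ground model value of $(\mu^+)^{\aleph_2}=\mu^+\cdot\mu^{\aleph_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equicon}]
Both statements imply the tree property at $\omega_2$, and hence that $\omega_2$ is weakly compact in the constructible universe \cite{Mitchell}.

Conversely, start from the model of Lemma \ref{lem:wc} and repeat the last proof with $\lambda=\mu=\aleph_2$, omitting the sentences about $\omega_2$-cofinal catching. For $|I|=\aleph_2$, the posets $\mathbb Q_I$ and $\mathbb R_I$ have size $\aleph_2$. So Lemma \ref{lem:wc} can be used in place of Lemma \ref{lem:PFA}.
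\end{proof}

Thus on $P_{\omega_2}\omega_2$, cofinal catching is the tree property, stationary catching is strictly stronger, and club catching is stronger still, by Remark \ref{rem:MM}. At an inaccessible $\kappa$, the corresponding principles on $P_\kappa\kappa$ coincide.

\section{Questions}
Theorem \ref{thm:club} asks for ineffability and reflection at the same points. We do not know whether it is enough to have them separately.
\begin{question}
Suppose that $\ITP(\omega_2,\lambda)$ and diagonal reflection for stationary subsets of $P_{\omega_1}\lambda$ hold for all $\lambda$. Does $\LSCP(P_{\omega_2}\omega_2,\omega_1\club)$ follow?
\end{question}
The $\omega$-cofinal and $\omega_1$-cofinal principles agree at $\lambda=\omega_2$, and they agree when asserted for all $\lambda$.
\begin{question}
Are $\LSCP(P_{\omega_2}\lambda,\omega\cof)$ and $\LSCP(P_{\omega_2}\lambda,\omega_1\cof)$ equivalent for each $\lambda$ separately?
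\end{question}

\end{document}
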